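# Sharp shape-independent limits on the neutrino mass splitting from the K2K event rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range of $\Delta m^2$ inferred from the K2K event count depends on the product of flux, cross-section and detector efficiency. Its stability has been tested with a few trial shapes for this product. Here we treat all spectra that reproduce the published Monte Carlo rates and do not decrease with energy below 1 GeV. We determine the worst-case rate over this class, to within 0.1 event, for every $\Delta m^2$ between $1$ and $5\times10^{-3}$ eV$^2$. For the 56-event sample, maximal mixing and $\Delta m^2\le7\times10^{-3}$ eV$^2$, every such spectrum gives a $1\sigma$ range inside $(1.68\text{–}3.61)\times10^{-3}$ eV$^2$ and a best fit inside $(2.57\text{–}2.73)\times10^{-3}$ eV$^2$. Neither end of the $1\sigma$ range can be improved by 2%. Without the low-energy condition the conclusion fails.

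PACS Nos. 14.60.Pq, 14.60.Lm

## I. Introduction

K2K was the first experiment to test the atmospheric neutrino oscillation with an accelerator beam. It counted $\nu_\mu$ interactions in Super-Kamiokande, at a distance $L=250$ km from the source [1, 2, 3]. In the two-flavour approximation the survival probability is

$$P_{\mu\mu}=1-\sin^22\theta\,\sin^2(mu),\qquad m=\frac{\Delta m^2}{10^{-3}\,{\rm eV}^2},\qquad u=\frac{0.3175\ {\rm GeV}}{E}. \tag{1}$$

A deficit of events determines $m$ only when one knows the spectrum $S(E)$, the product of flux, cross-section and efficiency.

Fogli, Lisi and Marrone [4] inferred $S(E)$ by fitting a two-parameter form to the Monte Carlo rates of the collaboration. Bose and Raychaudhuri [5] repeated the fit with six forms and concluded that the range of $\Delta m^2$ is robust. For the 56-event sample they tabulated four of these, with lower limits $m=1.47$–$1.60$ and upper limits $3.40$–$3.73$. The collaboration's own analyses [2, 3] use a binned spectrum with estimated errors. Today the splitting is known at the per cent level, but the modelling of neutrino interactions remains the leading systematic uncertainty of long-baseline experiments [6, 7]. Verma [8] has recently pointed out that free spectral deformations can absorb the leading oscillation signal at small phases.

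A comparison of a few shapes cannot show that no other shape gives a different answer. In this note we find the worst case over an infinite-dimensional class that contains all the shapes of [4, 5]. We prove that it is given by a flat low-energy component together with one line, and we derive limits on $\Delta m^2$ that hold throughout the class. We know of no earlier limits of this kind. They improve the statement of robustness; as measurements they do not compete with modern data.

The framework of extremal measures and dual inequalities is that of the classical moment problem [9]. It has been used for halo-independent dark matter limits [10, 11, 12] and for unfolding the reactor neutrino flux [13]. Writing a monotone density as a mixture of flat ones goes back to Khinchine. What is new here is the explicit solution for the oscillating kernel (1).

## II. The K2K results

Let $N$ be the expected number of events without oscillations. Put

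$$s_m(u)=\sin^2 mu,\qquad \langle f\rangle=\frac1N\int dE\,S(E)f(u),\qquad D(m)=\langle s_m\rangle .$$

The predicted number of events is then

$$r=N\,[\,1-\sin^22\theta\;D(m)\,]. \tag{2}$$

We require only $\langle1\rangle\le1$, so that some events, such as neutral-current ones, may be unaffected by oscillations. The Monte Carlo rates are given in Table 1.

| $m$ | 0 | 3 | 5 | 7 |
|---|---|---|---|---|
| $r^{MC}$ | 63.9 | 41.5 | 27.4 | 23.1 |
| $D(m)$ | 0 | 0.350548 | 0.571205 | 0.638498 |

**Table 1:** The K2K Monte Carlo rates for maximal mixing [1], and the deficits they imply.

The errors quoted in [1] on the three oscillated rates are each about 11%, as for a common normalization. We take the ratios in Table 1 as exact and put the normalization error into the measurement. As in [5], we use the same ratios for the later exposures.

We call a spectrum $S\ge0$ *rising* if it is non-decreasing on $0<E<1$ GeV. At and above 1 GeV it may be any positive measure, with no smoothness or cutoff assumed. We call it *admissible* if it is rising and reproduces Table 1.

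The condition is natural, since the K2K flux peaks near 1 GeV [1] and the cross-section grows with energy. Every form used in [4, 5] is rising, being non-decreasing up to at least 1.4 GeV.

If $n$ events are observed and the fractional normalization error is $\eta$, we take the $1\sigma$ band to be

$$\sin^22\theta\;D(m)=1-\frac nN\pm\frac{\sqrt{n+\eta^2n^2}}{N}. \tag{3}$$

The bounds on $D(m)$ in the next section do not depend on this statistical prescription.

## III. Impact of an arbitrary $S(E)$

Let $u_1=0.3175$, which corresponds to 1 GeV. A non-decreasing function is a superposition of steps. Every rising spectrum is therefore a positive superposition of two kinds of components:

(i) *lines*, at $0<u\le u_1$;

(ii) *plateaus*, with $S$ constant for $u_1\le u\le U$, where $U\le\infty$.

A plateau contributes a positive multiple of $I_f(U)$ to $\langle f\rangle$, where

$$I_f(U)=T_f(u_1)-T_f(U),\qquad T_f(U)=\int_U^\infty\frac{f(u)}{u^2}\,du .$$

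For $f=s_m$ we write $I_m$ and $T_m$. In terms of the sine integral,

$$T_m(U)=m\Big[\frac\pi2-J(mU)\Big],\qquad J(z)=\int_0^z\frac{\sin^2v}{v^2}\,dv={\rm Si}(2z)-\frac{\sin^2z}{z}. \tag{4}$$

Rotating the contour to $u=U+iv$ gives $\big|\int_U^\infty e^{2iku}u^{-2}du\big|\le1/(2kU^2)$. Hence, for $f=\sum a_ks_k$,

$$\Big|T_f(U)-\frac{\Lambda_f}{2U}\Big|\le\frac{M_f}{U^2},\qquad \Lambda_f=\sum a_k,\qquad M_f=\sum\frac{|a_k|}{4k}. \tag{5}$$

Fix $u_0=0.23$. We use a basis $G,X,Y$ of the span of $s_3,s_5,s_7$, defined as follows:

- $G(u_0)=G'(u_0)=0$, and the coefficient of $s_3$ in $G$ is 1;
- $X(u_0)=1$, $X'(u_0)=0$, and $\langle X\rangle=0.56$ for the values in Table 1;
- $Y(u_0)=0$, $Y'(u_0)=1$, and $\Lambda_Y=0$.

The constants we need are in Tables 2 and 3. All decimals in this note are rounded evaluations of the displayed formulae.

| $U$ | $u_1$ | $\pi/4$ | 1 | 1.13 | 1.25 |
|---|---|---|---|---|---|
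| $T_3$ | 2.12297 | 0.52389 | 0.45824 | 0.45657 | 0.44169 |
| $T_5$ | 1.74391 | 0.71145 | 0.48178 | 0.40475 | 0.39318 |
| $T_7$ | 1.32387 | 0.58123 | 0.53373 | 0.44278 | 0.37756 |

**Table 2:** Values of the integrals (4).

| $f$ | $a_3$ | $a_5$ | $a_7$ | $\Lambda_f$ | $M_f$ | $T_f(u_1)$ | $\langle f\rangle$ |
|---|---|---|---|---|---|---|---|
| $G$ | 1 | −0.75682 | 0.22570 | 0.46888 | 0.12924 | 1.10195 | 0.062359 |
| $X$ | −1.35540 | 1.15697 | 0.58616 | 0.38773 | 0.19173 | −0.08382 | 0.56 |
| $Y$ | −0.08436 | 0.30274 | −0.21837 | 0 | 0.02997 | 0.05975 | 0.00392 |

**Table 3:** The basis functions. The last column refers to admissible spectra.

For $\pi/4\le U\le\infty$ define, using the last column of Table 3,

$$h=\frac{\langle G\rangle}{I_G(U)},\qquad p=\langle X\rangle-hI_X(U),\qquad q=\langle Y\rangle-hI_Y(U),$$

$$D_U(m)=h\,I_m(U)+p\,s_m(u_0)+q\,s_m'(u_0). \tag{6}$$

Primes on functions of $u$ denote $u$-derivatives. By construction $D_U$ takes the values of Table 1 at $m=3,5,7$. To first order in $q$, it is the deficit of one plateau together with one line at $u_0+q/p$.

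**Lemma 1.** *On $[0,\pi/4]$, $G$ is positive except for zeros of order exactly two at $0$ and $u_0$. Also $I_G(U)>0$ for all $U>u_1$. For $U\ge\pi/4$,*

$$0<h<0.0733,\qquad 0.56<p<0.61,\qquad |q|<0.0041 .$$

*Proof.* The function $G'/\sin2u$ is a cubic in $y=\sin^22u$. It vanishes at $u_0$ and, by Rolle's theorem, at a point of $(0,u_0)$. It is positive somewhere in $(u_0,\pi/4)$, because $G(\pi/4)=\Lambda_G/2>0$. It is negative at $\pi/4$, where $G'=-8.36$. So $G'$ has three simple zeros in $(0,\pi/4)$, with signs $+,-,+,-$. This proves the first statement, and gives $I_G>0$ on $(u_1,\pi/4]$.

Since $G(\pi/2-u)=\Lambda_G-G(u)$, the function $G$ first decreases and then increases on $[\pi/4,\pi/2-u_0]$. We have $G(1.12)<0<G(1.13)<0.021$. The maximum of $T_G$ on this interval is therefore at $\pi/4$ or at the zero of $G$ in $(1.12,1.13)$.

Table 2 gives $T_G(\pi/4)=0.1166$ and $T_G(1.13)=0.2502$. At the zero, $T_G$ exceeds the latter value by less than $0.01\times0.021/1.12^2$. For $U\ge\pi/2-u_0$, Eq. (5) gives $T_G<0.247$. Thus $T_G<0.2504$ for all $U\ge\pi/4$, so that $I_G>0.8515$ and $h<0.0733$.

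For $U\ge\pi/4$, Eq. (5) also gives $-0.065<T_X<0.558$ and $|T_Y|<0.0486$. Hence $-0.642<I_X<0$ and $0<I_Y<0.1084$. The bounds on $p$ and $q$ follow. ∎

Set $\tau=+1$ for $m<3$ and $\tau=-1$ for $m>3$.

**Theorem.** *Let $1<m<5$ with $m\ne3$. Every admissible spectrum satisfies*

$$D(m)\le B(m):=\max_{\pi/4\le U\le\infty}D_U(m)\qquad(m<3),$$

$$D(m)\ge B(m):=\min_{\pi/4\le U\le\infty}D_U(m)\qquad(m>3). \tag{7}$$

*The bound is sharp to the last printed digit of the Monte Carlo rates. For each $m$ there is a rising spectrum which, with $N=63.9$, reproduces those rates to within 0.1 event and has $ND(m)$ within 0.05 event of $NB(m)$.*

*Proof.* **Step 1: a dual inequality.** Let $H=s_m(u_0)X+s_m'(u_0)Y$ and $R=s_m-H$. Then $R$ vanishes at least to second order at $0$ and at $u_0$. By Lemma 1, the ratios

$$\frac{\tau R(u)}{G(u)}\quad(0\le u\le u_1),\qquad \frac{\tau I_R(U)}{I_G(U)}\quad(u_1\le U\le\infty)$$

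extend continuously to these compact ranges, and they agree at $u_1$. Let $\kappa$ be the largest value taken by either. Define $F$ and $\lambda_3,\lambda_5,\lambda_7$ by

$$F=\kappa G-\tau R=\tau\Big(\sum_k\lambda_ks_k-s_m\Big).$$

Then $F\ge0$ on $[0,u_1]$, and $I_F(U)\ge0$ for every $U\ge u_1$. Summing over lines and plateaus gives $\langle F\rangle\ge0$. Thus every rising spectrum obeys

$$\tau D(m)\le\tau\sum_k\lambda_kD(k). \tag{8}$$

Steps 2 and 3 show that $\kappa$ is attained by a plateau with $U\ge\pi/4$.

**Step 2: $F'(\pi/4)\le0$.** Put $\Sigma=3\lambda_3+5\lambda_5+7\lambda_7$. Since $T_k(0)=k\pi/2$, the inequality $T_F(0)\ge0$ says that $\tau(\Sigma-m)\ge0$. Define

$$\ell(x)=\frac{\alpha\,s_x(u_0)+\beta\,s_x'(u_0)}{x}-\gamma=\alpha u_0\int_0^1\sin(2xu_0t)\,dt+\beta\sin2xu_0-\gamma ,$$

with the constants fixed by $\ell(3)=\ell(7)=0$ and $\ell(5)=1/5$. This gives $\alpha=6.693$, $\beta=0.0478$ and $\gamma=0.951$.

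Because $F(u_0)=F'(u_0)=0$,

$$\lambda_5=\sum_k\lambda_k\,k\,\ell(k)=m\,\ell(m)-\gamma(\Sigma-m).$$

Therefore

$$F'(\pi/4)=\tau\Big[10\lambda_5-\Sigma-m\sin\frac{m\pi}2\Big]=\tau m\Big[10\ell(m)-1-\sin\frac{m\pi}2\Big]-(10\gamma+1)\,\tau(\Sigma-m).$$

It suffices to show that the first term on the right is not positive.

On $[0,5]$ we have $2xu_0<\pi$. So $\ell$ is concave there, with $|\ell''|\le\frac43\alpha u_0^3+4\beta u_0^2<0.2$. Also $\ell'(5)=-0.008<0$. There are three cases.

- For $m<3$, concavity gives $10\ell(m)\le0\le1+\sin(m\pi/2)$.
- For $3<m\le4$, concavity gives $10\ell(m)\ge m-3\ge1-\cos[\pi(m-3)/2]$.
- For $4\le m<5$, Taylor's theorem gives $10\ell(m)\ge2-(5-m)^2\ge1+\cos[\pi(5-m)/2]$.

In the last two cases the final expression equals $1+\sin(m\pi/2)$. This proves Step 2.

**Step 3: the shape of $F$ on $[0,\pi/4]$.** Write $F'(u)=f(y)\sin2u$ with $y=\sin^22u$. The terms with $k=3,5,7$ contribute a cubic to $f$. For the remaining term we use the expansion [14, Eq. 15.1.15]

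$$\frac{\sin2mu}{\sin2u}=m\sum_{j\ge0}\frac{y^j}{(2j+1)!}\prod_{i=1}^j\big[(2i-1)^2-m^2\big].$$

For $1<m<5$, $m\neq3$, every coefficient with $j\ge2$ has the sign $-\tau$. Hence $f''''>0$ on $[0,1)$.

The function $f$ vanishes at $y_0=\sin^22u_0$ and, by Rolle's theorem, at some $y_*\in(0,y_0)$. So $f=(y-y_*)(y-y_0)\,g(y)$, where $g$ is a second divided difference of $f$. Since $f''''>0$, $g$ is strictly convex. It is continuous at $y=1$, and $g(1)\le0$ by Step 2. There is therefore a $y_2\in[0,1]$ with $g>0$ on $[0,y_2)$ and $g<0$ on $(y_2,1)$.

If $y_2\le y_0$, then $F$ would decrease strictly beyond $u_0$, contradicting $F(u_1)\ge0$. So $y_2>y_0$. It follows that:

- the zeros of $F$ at $0$ and $u_0$ are exactly double;
- $F>0$ between them;
- on $(u_0,\pi/4]$, $F$ first increases strictly and then, possibly, decreases strictly.

We must have $F(u_1)>0$, since otherwise $I_F$ would be negative just beyond $u_1$. So $I_F$ also first increases strictly and then, possibly, decreases strictly on $[u_1,\pi/4]$. As $I_F(\pi/4)\ge0$, it is positive on $(u_1,\pi/4)$.

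We have shown that $F/G>0$ on $[0,u_1]$ and $I_F/I_G>0$ on $(u_1,\pi/4)$. The maximum $\kappa$ is therefore attained at some $U_*\in[\pi/4,\infty]$, where $I_F(U_*)=0$.

**Step 4: the bound and its sharpness.** Take the $D(k)$ from Table 1. Since $F(u_0)=F'(u_0)=0$, Eq. (6) gives

$$\tau\Big[\sum_k\lambda_kD(k)-D_U(m)\Big]=h\,I_F(U)\ge0,$$

with equality at $U_*$. Hence $\sum\lambda_kD(k)=B(m)$, and (8) becomes (7).

For sharpness, take the plateau with measure $h\,du/u^2$ on $[u_1,U_*]$, and add a line of weight $p$ at $u_0+q/p$. By Lemma 1 this spectrum is rising, and its total weight is less than $0.61+0.0733/u_1<1$. Since $|s_x''|\le2x^2$, its deficit at any $x$ differs from $D_{U_*}(x)$ by at most $x^2q^2/p<3.01\times10^{-5}x^2$. This is less than 0.1 event for $x\le7$ and less than 0.05 event for $x\le5$. ∎

The theorem reduces the search over spectra to an extremum in one variable. A slightly weaker bound can be written in closed form.

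**Corollary.** *For $1\le m\le5$, Eq. (7) holds with $B$ replaced by the increasing function*

$$\widehat B(m)=0.041216\,m+0.56\sin^2(0.23m)+0.0733\,m\,\big[J(3u_1)-J(mu_1)\big]+0.0041\,\tau m\,\big|\sin0.46m-\sin1.38\big|, \tag{9}$$

*where $J(3u_1)=0.863138$.*

*Proof.* Let $\varphi=s_m-\frac m3s_3$. By (4) and (6),

$$D_U(m)-\frac m3D(3)=p\,\varphi(u_0)+q\,\varphi'(u_0)+hm\big[J(3u_1)-J(mu_1)\big]-hm\big[J(3U)-J(mU)\big].$$

Both brackets have the sign $\tau$. Also $\tau\varphi(u_0)\le0$, because $\sin^2z/z$ increases for $z\le5u_0=1.15$. Dropping the last term and applying Lemma 1 gives (9), with $0.041216=[D(3)-0.56\,s_3(u_0)]/3$. The endpoints $m=1,5$ follow by continuity.

Since $\sin^2z/z<0.73$, we have

$$\frac{d\widehat B}{dm}\ge0.0412+0.1288\sin0.46m+0.0733\,\big[J(3u_1)-J(mu_1)-0.73\big]-0.014 .$$

On $[1,3]$ the sine exceeds $0.44$ and $J(3u_1)-J(mu_1)\ge0$. On $[3,5]$ the sine exceeds $0.74$ and this difference is at least $-2u_1$. In both cases the derivative is positive. ∎

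We also need bounds in the opposite direction and outside $1\le m\le5$.

**Lemma 2.** *For every rising spectrum, $D(m)$ is non-decreasing on $(0,2]$. Moreover $D(m)/m^2$ is a non-increasing convex function of $m^2$ for $0<m\le7$.*

*Proof.* It suffices to treat lines, and plateaus with finite $U$.

The first claim is clear for lines. For plateaus, $dI_m/dm={\rm Si}(2mU)-{\rm Si}(2mu_1)$. This is non-negative because Si increases on $(0,\pi)$ and exceeds $1.4$ thereafter, while ${\rm Si}(2mu_1)\le1.27$.

For $z\le\pi$, the function $\sin^2z/z^2=\prod_j(1-z^2/j^2\pi^2)^2$ is a product of non-negative, decreasing, convex functions of $z^2$. Since $7u_1<\pi$, this proves the second claim for lines.

For plateaus, the first and second derivatives of $I_m/m^2$ with respect to $m^2$ are positive multiples of $\psi(mU)-\psi(mu_1)$ and $\chi(mU)-\chi(mu_1)$, where

$$\psi(z)=\frac{\sin^2z}{z}-J(z),\qquad \chi(z)=\sin2z+3J(z)-\frac{5\sin^2z}{z}.$$

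The product formula shows that $\psi$ decreases and $\chi$ increases on $(0,\pi]$. For $z\ge\pi$ we have $J>1.418$ and $\sin^2z/z\le1/4$, so $\psi<-1.16$ and $\chi>2$. On the other hand $\psi(7u_1)=-1.097$ and $\chi(7u_1)=1.759$. The two differences therefore have the required signs. ∎

Extending the chord of $D/m^2$ through $m=3$ and $m=5$ shows that every admissible spectrum obeys

$$D(m)\ge C(m):=m^2\,(0.048007-0.00100635\,m^2)\qquad(m\le3\ \text{ or }\ 5\le m\le7). \tag{10}$$

On $[5,5.9]$ this gives $D>0.45$. On $[5.9,7]$ the same bound follows from $D(m)\ge m^2D(7)/49$. For $m\le1$ we have $D(m)\le\widehat B(1)<0.113$. Together with (9), these bounds cover all of $0<m\le7$.

## IV. Allowed ranges of $\Delta m^2$

We restrict attention to $m\le7$, which contains the 99% C.L. atmospheric range $1.3$–$5.6$ quoted in [4]. Table 4 follows from (3), (9) and (10). We use $\eta=0.1$ for the first two samples, as in [4, 5], and $\eta=9.2/158.1$ for the final one [3].

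The last column contains every solution of $D(m)=1-n/N$. Its lower end comes from $\widehat B$ and its upper end from $C$.

| $n$, $N$ | Level | Band for $D$ | Limits on $m$ | $\widehat B$ at the limits | Best-fit $m$ |
|---|---|---|---|---|---|
| 44, 63.9 [1] | $1\sigma$ | 0.1869–0.4360 | 1.62–3.78 | 0.1862, 0.4367 | 2.66–2.79 |
| 56, 80.1 [2] | $1\sigma$ | 0.1842–0.4176 | 1.60–3.61 | 0.1838, 0.4187 | 2.57–2.73 |
| 112, 158.1 [3] | $1\sigma$ | 0.2130–0.3702 | 1.84–3.18 | 0.2126, 0.3712 | 2.49–2.68 |
| 112, 158.1 [3] | $1.645\sigma$ | 0.1623–0.4209 | 1.41–3.64 | 0.1611, 0.4219 | 2.49–2.68 |

**Table 4:** Limits valid for all admissible spectra at maximal mixing, from the closed-form bounds.

In each case the best fit is fixed to within $\pm4\%$, whatever the shape. As a check, (9) and (10) predict between 53.9 and 54.9 events at $m=2.8$ for $N=80.1$. The full K2K analysis, which was not used in deriving these bounds, gives 54.2 at that point [2].

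The closed form loses some accuracy at small $m$. We recover it for the 56-event sample by using the theorem directly. Take $m=1.68$ and $\widetilde F=1.6\,G-R$, that is,

$$\widetilde F=1.30856\,s_3-0.69152\,s_5+0.18824\,s_7-s_{1.68}.$$

Eq. (4) gives $T_{\widetilde F}(u_1)=0.0508$ and $T_{\widetilde F}(1.25)=0.0290$. We show that $T_{\widetilde F}(U)<0.049$ for all $U\ge\pi/4$.

- On $[\pi/4,1]$ we have $s_3\le0.5$ and $s_{1.68}>0.93$. On $[1,1.25]$ we have $s_3<0.33$ and $s_{1.68}>0.74$. So $\widetilde F<0$ on both intervals, and $T_{\widetilde F}\le T_{\widetilde F}(1.25)$ there.
- Divide $[1.25,1.69]$ at $1.30$, $1.35$, $1.40$ and $1.45$. Drop the $s_7$ term and bound each other term by its extreme value on each piece. This gives $\widetilde F\ge-0.35,\,-0.20,\,-0.08,\,0,\,0$ on the five pieces. So $T_{\widetilde F}$ exceeds $T_{\widetilde F}(1.25)$ by less than $0.019$.
- For $U\ge1.69$, Eq. (5) gives $T_{\widetilde F}\le-0.0973/U+0.2992/U^2<0.048$.

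Thus $I_{\widetilde F}>0$ for $U\ge\pi/4$, and Step 3 implies $\kappa<1.6$. Every rising spectrum therefore satisfies

$$D(1.68)\le1.30856\,D(3)-0.69152\,D(5)+0.18824\,D(7). \tag{11}$$

For Table 1 the right-hand side is $0.1839$, which is below the band. By Lemma 2 all smaller $m$ are excluded too. For the 56-event sample and every admissible spectrum, the $1\sigma$ range thus lies within

$$1.68\times10^{-3}\ {\rm eV}^2<\Delta m^2<3.61\times10^{-3}\ {\rm eV}^2. \tag{12}$$

Table 5 shows that little more can be said. Each of its spectra has total weight one, vanishes above 5 GeV as assumed in [4, 5], and reproduces Table 1 to within 0.01 event. The lines may be broadened into narrow smooth peaks with arbitrarily small effect.

| Case | Low-energy component (weight) | Line at $u$ (weight) | Weight at 5 GeV | Deficit |
|---|---|---|---|---|
| A | plateau, $U=1.25$ (0.1644) | 0.2376 (0.5180) | 0.3176 | $D(1.71)=0.1856$ |
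| B | plateau, $U=1$ (0.1478) | 0.2367 (0.5282) | 0.3240 | $D(3.56)=0.4170$ |
| C | line, $u=\pi/4$ (0.2601) | 0.2452 (0.4680) | 0.2719 | $D(1.10)=0.1849$, $D(4.40)=0.4091$ |

**Table 5:** Explicit spectra. A plateau of weight $w$ contributes $wI_m(U)/(1/u_1-1/U)$ to $D(m)$. All the listed deficits lie in the $1\sigma$ band of the 56-event sample.

We draw three conclusions from these examples.

1. Cases A and B are rising and allow $m=1.71$ and $m=3.56$. Neither end of (12) can be improved by 2%.
2. Case C is not rising, and it allows both $m=1.10$ and $m=4.40$, although it has no events below 0.4 GeV. So Table 1 and the 5 GeV cutoff do not by themselves imply robustness. Some condition at low energy is needed.
3. In Case A the two lines contribute $0.194$ to $D(12)$, and the plateau contributes between $0$ and $0.165$. So $m=12$ is allowed, well below the secondary solutions near $m=22$–$26$ found in [5]. The rate alone cannot remove the need for an upper restriction on $m$.

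The range (12) is narrower than the union $1.47$–$3.73$ of the principal ranges in [5], although it covers far more shapes. There is no contradiction. The fits of [5] have $\chi^2\ge0.044$ with errors above 6.6 events, so each misses some entry of Table 1 by at least 0.8 event. Their error band may also differ from (3).

The inequalities (8) and (11) hold for those fits as well, with their own values of $D(3)$, $D(5)$ and $D(7)$. They also show how errors in Table 1 propagate. For example, changing each oscillated rate by at most $\epsilon$ events changes the right-hand side of (11) by at most $0.035\,\epsilon$.

Non-maximal mixing requires no new fit, because $D(m)$ does not depend on $\theta$. One divides the band by $\sin^22\theta$. For $\sin^22\theta=0.9$, the $1\sigma$ band of the final sample becomes $0.2366$–$0.4113$. Since $\widehat B(2.03)=0.2354$ and $\widehat B(3.55)=0.4122$, every admissible spectrum then gives $2.03<m<3.55$.

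## V. Conclusion

We have found the worst-case K2K rate over all spectra that reproduce the published Monte Carlo rates and do not decrease below 1 GeV. To within 0.1 event it is produced by a plateau and a single line.

On the branch $\Delta m^2\le7\times10^{-3}$ eV$^2$, the unknown shape moves the best fit by less than $\pm4\%$. For the 56-event sample the $1\sigma$ range always lies within $(1.68\text{–}3.61)\times10^{-3}$ eV$^2$, and both ends are optimal to 2%. The robustness suggested by trial functions therefore holds for the whole class. It fails if the spectrum is left free at low energy.
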